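\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage{pifont}

\newtheorem{Teo}{Theorem}[section]
\newtheorem{Prop}[Teo]{Proposition}
\newtheorem{Lema}[Teo]{Lemma}
\newtheorem{Cor}[Teo]{Corollary}

\theoremstyle{definition}
\newtheorem{Obs}[Teo]{Remark}
\newtheorem{Que}[Teo]{Question}
\newtheorem{Exa}[Teo]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Llr}{\Longleftrightarrow}
\newcommand{\Lra}{\Longrightarrow}
\newcommand{\VR}{\mathcal{O}}
\newcommand{\MI}{\mathfrak{m}}
\newcommand{\QF}{\mbox{\rm Quot}}

\begin{document}
\title[Value semigroups and growth]{Value semigroups of noetherian local domains in terms of their growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which semigroups of real numbers are the value semigroup of a valuation dominating a noetherian local domain. Such a semigroup has polynomial growth, and Cutkosky, Dalili and Kashcheyeva asked whether this condition is sufficient. We show that it is not: the counting function of a value semigroup is always doubling. Conversely, we prove that every doubling semigroup agrees with a value semigroup up to translations which are an arbitrarily small fraction of the scale. We also show that polynomial growth characterizes the subsemigroups of value semigroups, and we determine all the rates of growth that occur in each dimension.
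\end{abstract}

\maketitle

\section{Introduction}
Let $(R,\MI_R)$ be a noetherian local domain which is not a field, and let $\nu$ be a real valuation of $\QF(R)$ dominating $R$. The value semigroup and the graded algebra of $\nu$ on $R$ are
\[
S^R(\nu)=\{\nu(f)\mid 0\neq f\in R\}
\]
and
\[
\textrm{gr}_\nu(R)=\bigoplus_{\gamma\in S^R(\nu)}\{f\in R\mid \nu(f)\geq\gamma\}/\{f\in R\mid\nu(f)>\gamma\}.
\]
In this paper a \textbf{semigroup} is a nonzero submonoid $S$ of $\R_{\geq 0}$ such that $S(x):=S\cap[0,x]$ is finite for every $x$. Its \textbf{counting function} is $\varphi_S(x)=|S(x)|$. We call $S$ a \textbf{value semigroup} if $S=S^R(\nu)$ for some $R$ and $\nu$ as above. We say that $S$ has \textbf{polynomial growth} if there is $d\in\N$ with $\varphi_S(x)\leq x^d$ for all $x\geq 2$. Our subject is the following question.

\begin{Que}\label{mainque}
\begin{description}
\item[(i)] Is every semigroup of polynomial growth a value semigroup? If not, which semigroups are?
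\item[(ii)] How can $\varphi_{S^R(\nu)}$ grow when $R$ has dimension $d$?
\end{description}
\end{Que}

The possible value groups are well understood, by work of Mac Lane and Schilling \cite{MS}, Abhyankar \cite{Ab} and Kuhlmann \cite{Ku}. The semigroup is a finer invariant, and it is the basic object in Teissier's approach to local uniformization \cite{Te}. Zariski and Samuel showed that it is well ordered \cite[Appendix 3]{ZS}. For regular local rings of dimension two the value semigroups were determined by Spivakovsky \cite{Sp} and by Cutkosky and Vinh \cite{CV}, and Kashcheyeva constructed examples in dimension three \cite{Ka}.

For general $R$, Cutkosky, Dalili and Kashcheyeva proved in \cite{CDK} that value semigroups have polynomial growth, and they asked whether the converse holds. They also showed that growth of order $x\log x$, and of order $x^\alpha$ for rational $\alpha\in[1,2]$, occurs in dimension two. Cutkosky and Teissier studied valuations of higher rank and extended the polynomial bound to them (see \cite{CT1} and \cite{CT2}). As far as we know, these bounds are the only general restrictions on the growth of value semigroups in the literature.

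One step of our argument resembles an idea of Cutkosky and Novacoski \cite{CN}. For a finite extension of valued fields, they prove that the extension of graded algebras is finitely generated exactly when finitely many translates of the smaller semigroup cover the larger one. Their proof splits a homogeneous element into a representative of its value and a residue, and the residues only contribute a finite factor. We apply a similar splitting to two scales $x$ and $2x$ of a single ring, in place of two rings. The factor contributed by the residues is now unbounded, but it cancels. What remains is a covering of the semigroup at each scale by a bounded number of translates of the differences at the previous scale. Such coverings also suffice to construct valuations.

We say that $S$ is \textbf{doubling} if there is a constant $K$ with
\[
\varphi_S(2x)\leq K\varphi_S(x)\mbox{ for every }x>0.
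\]
For a semigroup $S$ we will compare the following statements:\\
\noindent\ding{182}. $S$ is a value semigroup.\\
\noindent\ding{183}. $S$ is doubling.\\
\noindent\ding{184}. For every $\epsilon>0$ there is a value semigroup $S'\supseteq S$ with the following property: for every $x>0$ there is $u\in S(\epsilon x)$ such that $u+S'(x)\subseteq S$.\\
\noindent\ding{185}. There are a value semigroup $S'\supseteq S$ and a constant $C$ such that $\varphi_{S'}\leq C\varphi_S$.\\
\noindent\ding{186}. $S$ has polynomial growth.\\
\noindent\ding{187}. $S$ is contained in a value semigroup.

We will establish the relations in this diagram:
\begin{displaymath}
\begin{array}{ccccccc}
\mbox{\ding{182}}&\Lra&\mbox{\ding{183}}&\Llr&\mbox{\ding{184}}&\Llr&\mbox{\ding{185}}\\
&&\not\Uparrow\Downarrow&&&&\\
&&\mbox{\ding{186}}&\Llr&\mbox{\ding{187}}&&
\end{array}
\end{displaymath}
The implication \ding{183} $\Lra$ \ding{186} follows by iterating the doubling inequality, and \ding{187} $\Lra$ \ding{186} is the bound of \cite{CDK}. Our first theorem is the new necessary condition.

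\begin{Teo}[\ding{182} $\Lra$ \ding{183}]\label{TeoNec}
Let $R$ be a noetherian local domain of dimension $d\geq1$. There is a constant $C$ such that, for every real valuation $\nu$ dominating $R$, the semigroup $S=S^R(\nu)$ satisfies
\[
\varphi_S(\lambda x)\leq C\lambda^d\varphi_S(x)\mbox{ for all }x>0\mbox{ and }\lambda\geq 1.
\]
\end{Teo}

Together with Example \ref{ExaNot}, this answers the question of Cutkosky, Dalili and Kashcheyeva in the negative, even for semigroups of rational numbers whose growth is arbitrarily close to linear. The proof is in Section \ref{SecNec}. There we also show that a generically finite extension of $R$ with finite residue field extension changes $\varphi_S$ only by a bounded factor (Proposition \ref{PropExt}).

Our main result says that doubling is the only obstruction, up to an arbitrarily small error.

\begin{Teo}[\ding{183} $\Llr$ \ding{184} $\Llr$ \ding{185}]\label{TeoApprox}
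The statements \ding{183}, \ding{184} and \ding{185} are equivalent. When they hold, $S'$ can be realized on a ring $k[X_1,\ldots,X_N]_{(X_1,\ldots,X_N)}$, where $k$ is a field of any prescribed characteristic.
\end{Teo}

The semigroup $S'$ in \ding{184} satisfies
\[
\varphi_S(x)\leq\varphi_{S'}(x)\leq\varphi_S((1+\epsilon)x).
\]
The number $N$ depends on $S$ and $\epsilon$. We do not know whether one can always take $S'=S$, that is, whether \ding{183} $\Lra$ \ding{182}. This part of Question \ref{mainque} \textbf{(i)} remains open. Theorem \ref{TeoApprox} is proved in Section \ref{SecApprox}, after the preparations of Sections \ref{SecDoub} and \ref{SecRel}.

The next theorem, proved in Section \ref{SecSub}, shows what the condition of \cite{CDK} does characterize.

\begin{Teo}[\ding{186} $\Llr$ \ding{187}]\label{TeoSub}
A semigroup has polynomial growth if and only if it is contained in a value semigroup.
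\end{Teo}

Finally, in Section \ref{SecGrowth} we answer Question \ref{mainque} \textbf{(ii)}. For positive functions on $[1,\infty)$ we write $f\asymp g$ when $f/g$ and $g/f$ are bounded.

\begin{Teo}\label{TeoGrowth}
Let $d\geq1$ and $\psi:[1,\infty)\to(0,\infty)$. There are a noetherian local domain $R$ of dimension $d$ and a real valuation $\nu$ dominating $R$ with $\varphi_{S^R(\nu)}\asymp\psi$ if and only if there are $c,C>0$ such that
\begin{equation}\label{eqGrowth}
c\lambda\,\psi(x)\leq\psi(\lambda x)\leq C\lambda^d\,\psi(x)\mbox{ for all }x,\lambda\geq1.
\end{equation}
\end{Teo}

\section{Preliminaries}\label{SecPre}
We first collect the results from the literature that we need. Length is denoted by $\ell$ and multiplicity by $e$. The monoid generated by a family of positive numbers $\gamma_i$ is denoted by $\langle\gamma_i\rangle$.

\begin{Teo}(\cite{Le})\label{Lech}
If $A$ is a regular local ring of dimension $d$ and $J$ is an $\MI_A$-primary ideal, then $e(J)\leq d!\,\ell(A/J)$.
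\end{Teo}

\begin{Cor}\label{CorLech}
Let $R$ be a noetherian local domain of dimension $d\geq1$. There is a constant $C_R$ such that
\[
\ell(R/I^n)\leq C_R\,n^d\,\ell(R/I)
\]
for every $\MI_R$-primary ideal $I$ and every $n\geq1$.
\end{Cor}
\begin{proof}
By Cohen's structure theory there is a finite local homomorphism $A\to\widehat R$, where $A$ is a regular local ring of dimension $d$ with the same residue field as $R$. In mixed characteristic this uses that the residue characteristic is a nonzerodivisor of $\widehat R$, and hence part of a system of parameters. Suppose that $\widehat R$ is generated by $g$ elements as an $A$-module, and let $J\subseteq A$ be the preimage of $I\widehat R$. Then
\[
\ell(A/J)\leq\ell(R/I)\mbox{ and }\ell(R/I^n)\leq\ell_A(\widehat R/J^n\widehat R)\leq g\,\ell(A/J^n).
\]
To estimate $\ell(A/J^n)$ we may replace $A$ by $A[X]_{\MI_AA[X]}$, which has an infinite residue field. Then $J$ has a reduction $Q$ generated by a regular sequence of length $d$. By Theorem \ref{Lech},
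\[
\ell(A/J^n)\leq\ell(A/Q^n)=\binom{n+d-1}{d}e(J)\leq n^d\,d!\,\ell(A/J).
\]
Hence we can take $C_R=g\cdot d!$.
\end{proof}

The next two statements are standard in additive combinatorics. Parts \textbf{(i)} and \textbf{(ii)} of the first are due to Ruzsa, and part \textbf{(iii)} is due to Freiman.

\begin{Lema}(\cite[Chapters 2 and 5]{TV})\label{LemaAdd}
Let $A$ and $E$ be finite nonempty subsets of a $\Q$-vector space.
\begin{description}
\item[(i)] There is $T\subseteq E$ with $|T|\leq|E+A|/|A|$ and $E\subseteq T+A-A$.
\item[(ii)] We have $|A-A|\leq|A+A|^2/|A|$.
\item[(iii)] If the affine span of $A$ has dimension $\kappa$, then $|A+A|\geq(\kappa+1)|A|-\binom{\kappa+1}{2}$. In particular, $|A+A|\geq(\kappa+1)|A|/2$.
\end{description}
\end{Lema}

\begin{Teo}(Freiman, Ruzsa; \cite{Ru}, \cite[Chapter 5]{TV})\label{Freiman}
For every $K$ there is $r\in\N$ with the following property. If $A\subset\R$ is finite and nonempty and $|A+A|\leq K|A|$, then $A\subseteq T+P$, where $T\subseteq A$, $|T|\leq r$ and
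\[
P=\{c_1f_1+\ldots+c_sf_s\mid c_i\in\Z,\ |c_i|\leq L_i\}\subseteq 4A-4A
\]
for some $s\leq r$, nonzero $f_i\in\R$ and integers $L_i\geq1$.
\end{Teo}

Here $4A$ is the fourfold sumset. This form is obtained in the usual way: $2A-2A$ contains a progression $Q$ of bounded rank whose size is comparable to $|A|$, and one covers $A$ by translates of $P=Q-Q$. We use Theorem \ref{Freiman} only in Section \ref{SecSub}, and the following theorem only in Section \ref{SecGrowth}.

\begin{Teo}(\cite{Sp}, \cite{CV})\label{Plane}
Let $k$ be an algebraically closed field and let $\gamma_0=1,\gamma_1,\gamma_2,\ldots$ be positive rational numbers. For $i\geq1$ let $n_i$ be the index of $\Z\gamma_0+\ldots+\Z\gamma_{i-1}$ in $\Z\gamma_0+\ldots+\Z\gamma_i$, and assume that $n_i>1$ and $\gamma_{i+1}>n_i\gamma_i$. Then there is a valuation $\nu$ dominating $k[X,Y]_{(X,Y)}$, with residue field $k$ and $\nu(X)=1$, whose value semigroup is $\langle\gamma_i\rangle$.
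\end{Teo}

The non-implication in the diagram is given by the following example.

\begin{Exa}(\ding{186} $\nRightarrow$ \ding{183})\label{ExaNot}
Let $\psi$ be any function tending to infinity. Choose integers $1=x_1<x_2<\ldots$ such that $\psi\geq 2\cdot n!$ on $[x_n,\infty)$ for $n\geq2$. Then
\[
S=\{0\}\cup\bigcup_{n\geq1}\left\{\gamma\in\tfrac1{n!}\Z\ \middle|\ \gamma\geq x_n\right\}
\]
is a semigroup. For $x_n\leq x<x_{n+1}$ we have $S(x)\subseteq\frac1{n!}\Z$. Hence $\varphi_S(x)\leq x\psi(x)$ for $x\geq x_2$. On the other hand, for $n\geq2$ we have $S(x_n)\subseteq\frac1{(n-1)!}\Z$, so that
\[
\varphi_S(x_n)\leq 2(n-1)!\,x_n\mbox{ and }\varphi_S(2x_n)\geq n!\,x_n.
\]
Therefore $S$ is not doubling, and by Theorem \ref{TeoNec} it is not a value semigroup.
\end{Exa}

\begin{Obs}
The growth in this example cannot be lowered to $O(x)$. A semigroup of linear growth meets only finitely many classes modulo its least positive element, so it is finitely generated. It is then the value semigroup of a monomial valuation.
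\end{Obs}

\section{Doubling semigroups}\label{SecDoub}
The statements \ding{182} to \ding{187} are unchanged when $S$ is multiplied by a positive number. In this section and in Sections \ref{SecApprox} and \ref{SecSub} we normalize $S$ so that its least positive element is $1$. In particular $\N\subseteq S$. We set
\[
D(x)=S(x)-S(x).
\]
This is a symmetric subset of $[-x,x]$, and $D(x)+D(y)\subseteq D(x+y)$. For the rest of this section we assume that $S$ is doubling with constant $K$.

\begin{Lema}\label{LemaCover}
For every $\lambda\geq1$ there is a constant $B_\lambda$ such that, for every $x>0$ and every $E\subseteq D(\lambda x)$, we have $E\subseteq T+D(x)$ for some $T\subseteq E$ with $|T|\leq B_\lambda$.
\end{Lema}
\begin{proof}
Set $y=(\lambda+1)x$. Then $E+S(x)\subseteq D(y)$, and Lemma \ref{LemaAdd} \textbf{(ii)} gives $|D(y)|\leq K^2\varphi_S(y)$. The quotient $\varphi_S(y)/\varphi_S(x)$ is bounded in terms of $K$ and $\lambda$. Now apply Lemma \ref{LemaAdd} \textbf{(i)} with $A=S(x)$.
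\end{proof}

For each $j\geq0$ we fix $T_j\subseteq D(2^j)$ with $|T_j|\leq B_2$ and $D(2^j)\subseteq T_j+D(2^{j-1})$. Since $D(1/2)=\{0\}$, we obtain
\begin{equation}\label{eqDigits}
D(2^n)\subseteq T_0+T_1+\ldots+T_n\mbox{ for every }n\geq0.
\end{equation}
For $\eta>0$ we define
\[
S[\eta]=\{\gamma\in\R_{\geq0}\mid\gamma+w\in S\mbox{ for some }w\in S(\eta\gamma)\}.
\]
This set contains $S$ and is closed under addition.

\begin{Prop}\label{PropCond}
For all $\eta,x>0$ there is $u\in S(4B_2\eta x)$ such that
\[
u+\left(S[\eta]\cap[0,x]\right)\subseteq S.
\]
In particular, $S[\eta]$ is a semigroup, and every semigroup between $S$ and $S[\eta]$ is doubling.
\end{Prop}
\begin{proof}
We claim that for every $y>0$ there is $u\in S(4B_2y)$ with $u+D(y)\subseteq S$. If $y<1$ we take $u=0$. Otherwise let $n\geq0$ satisfy $2^{n-1}<y\leq2^n$. For each $j\leq n$ and $t\in T_j$ choose $w_j(t)\in S(2^j)$ with $t+w_j(t)\in S$, and set
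\[
u=\sum_{j=0}^n\sum_{t\in T_j}w_j(t)\leq B_22^{n+1}\leq4B_2y.
\]
By (\ref{eqDigits}) we have $u+D(y)\subseteq S$, which proves the claim.

Apply the claim with $y=\eta x$. If $\gamma\in S[\eta]$ and $\gamma\leq x$, then $\gamma+w\in S$ for some $w\in S(\eta x)$. Hence $u+\gamma=(u-w)+(\gamma+w)\in S$. It follows that every monoid $\Sigma$ between $S$ and $S[\eta]$ satisfies
\[
\varphi_S(x)\leq\varphi_\Sigma(x)\leq\varphi_S((1+4B_2\eta)x),
\]
and this gives the last assertion.
\end{proof}

A doubling semigroup may need very many generators in an interval $(x,2x]$. We now show that a slightly larger semigroup needs only a bounded number. We call an infinite sequence $0<\gamma_1\leq\gamma_2\leq\ldots$ \textbf{sparse} if the number of indices $i$ with $\gamma_i\in(x,2x]$ is bounded independently of $x$.

\begin{Prop}\label{PropSparse}
For every $\eta>0$ there is a sparse sequence $(\gamma_i)$ such that
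\[
S\subseteq\langle\gamma_i\rangle\subseteq S[\eta].
\]
\end{Prop}
\begin{proof}
Choose integers $\Lambda\geq1+1/\eta$ and $p$ with $2^p\geq2\Lambda^2$. Note that $\Lambda\geq2$. For $n\geq0$ let $E_n=S\cap(2^{n+p},2^{n+p+1}]$. By Lemma \ref{LemaCover} there are sets $U_n\subseteq E_n$, of size bounded independently of $n$, with $E_n\subseteq U_n+D(2^n)$. Our sequence consists of the following numbers, listed in nondecreasing order:
\begin{description}
\item[(a)] the nonzero elements of $S(2^p)$, among which is $1$;
\item[(b)] the numbers $t+\Lambda2^j$, for $j\geq0$ and $t\in T_j$;
\item[(c)] the numbers $v-\Lambda2^{n+1}$, for $n\geq0$ and $v\in U_n$.
\end{description}

A number $\gamma$ of type \textbf{(b)} lies in $[(\Lambda-1)2^j,(\Lambda+1)2^j]$. There is $w\in S(2^j)$ with $\gamma+w\in S$, and $2^j\leq\eta\gamma$. Hence $\gamma\in S[\eta]$.

For a number of type \textbf{(c)}, set $w=\Lambda2^{n+1}\in S$. Then $\Lambda w\leq2^{n+p}<v$, so $v-w>w/\eta$ and $v/2<v-w<v$. Hence $v-w\in S[\eta]$. These estimates also show that the sequence is sparse.

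It remains to prove that $S\subseteq\langle\gamma_i\rangle$. Take $s\in E_n$. By (\ref{eqDigits}) we can write $s=v+t_0+\ldots+t_n$ with $v\in U_n$ and $t_j\in T_j$. Then
\[
s=\left(v-\Lambda2^{n+1}\right)+\sum_{j=0}^n\left(t_j+\Lambda2^j\right)+\Lambda\cdot1\in\langle\gamma_i\rangle.
\]
Every nonzero element of $S$ which is in no $E_n$ is of type \textbf{(a)}.
\end{proof}

\section{Proof of the necessary condition}\label{SecNec}
Let $\nu$ be a real valuation dominating the noetherian local domain $R$, and set $k=R/\MI_R$ and $S=S^R(\nu)$. Since $\MI_R$ is finitely generated, its nonzero elements have a least value, which is positive. Hence the ideal
\[
P_x=\{f\in R\mid\nu(f)>x\}
\]
is $\MI_R$-primary for every $x\geq0$. Let $G_\gamma$ be the component of degree $\gamma$ of $\textrm{gr}_\nu(R)$. It is a $k$-vector space, and $\ell(R/P_x)=\sum_{\gamma\in S(x)}\dim_kG_\gamma$. In particular, $S(x)$ is finite. We set
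\[
\mu(x)=\max_{\gamma\in S(x)}\dim_kG_\gamma.
\]
In the next lemma, $\varphi_S$ and $\mu$ play the roles that the index of the semigroups and the inertia index play in \cite[Section 3]{CN}.

\begin{Lema}\label{LemaSplit}
For all $x,y>0$ we have:
\begin{description}
\item[(i)] $\ell(R/P_x)\leq\varphi_S(x)\mu(x)$.
\item[(ii)] Let $\omega$ be an extension of $\nu$ to a finite extension of $\QF(R)$. Let $B\subseteq\VR_\omega$ be an $R$-algebra which is generated by $b$ elements as an $R$-module, and set $T=\omega(B\setminus\{0\})$. Then
\[
|T\cap[0,y]|\cdot\mu(x)\leq b\,\ell(R/P_{x+y}).
\]
\end{description}
\end{Lema}
\begin{proof}
Item \textbf{(i)} is immediate. For \textbf{(ii)}, choose $\beta\in S(x)$ with $\dim_kG_\beta=\mu(x)$. Take $\gamma\in T\cap[0,y]$ and $f\in B$ of value $\gamma$. Multiplication by $f$ embeds $G_\beta$ in the component of degree $\beta+\gamma$ of $\textrm{gr}_\omega(B)$. The degrees $\beta+\gamma$ are distinct and at most $x+y$. Therefore
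\[
|T\cap[0,y]|\cdot\mu(x)\leq\ell_R\left(B/\{f\in B\mid\omega(f)>x+y\}\right)\leq\ell_R(B/P_{x+y}B),
\]
and the last length is at most $b\,\ell(R/P_{x+y})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TeoNec}]
Let $B$, $b$ and $T$ be as in Lemma \ref{LemaSplit}, and let $n\geq1$ be an integer. We have $P_x^{n+1}\subseteq P_{(n+1)x}$. Lemma \ref{LemaSplit} and Corollary \ref{CorLech} give
\[
|T\cap[0,nx]|\cdot\mu(x)\leq b\,\ell(R/P_x^{n+1})\leq b\,C_R(n+1)^d\varphi_S(x)\mu(x).
\]
We cancel $\mu(x)$ and take $n=\lceil\lambda\rceil$, so that $n+1\leq3\lambda$. This yields
\begin{equation}\label{eqMain}
|T\cap[0,\lambda x]|\leq3^d\,b\,C_R\,\lambda^d\varphi_S(x).
\end{equation}
The theorem is the case $B=R$.
\end{proof}

In a finite extension of local domains, the larger value semigroup need not be a finite union of translates of the smaller one (see \cite{CV}). The next proposition shows that the two semigroups are nevertheless always related as in \ding{185}, with no assumption on the defect.

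\begin{Prop}\label{PropExt}
Let $R'$ be a local domain which dominates $R$ and is essentially finitely generated over $R$. Assume that the extensions $\QF(R')|\QF(R)$ and $(R'/\MI_{R'})|k$ are finite. Let $\omega$ be an extension of $\nu$ dominating $R'$, and set $S'=S^{R'}(\omega)$. Then $\varphi_S\leq\varphi_{S'}\leq C\varphi_S$ for some constant $C$.
\end{Prop}
\begin{proof}
Write $R'$ as a localization of $R[z_1,\ldots,z_m]$ with $z_i\in R'$. Choose monic polynomials $h_i\in R[Z]$ with $h_i(z_i)\in\MI_{R'}$, and let $r$ bound their degrees. Choose $0\neq g\in R$ such that every $gz_i$ is integral over $R$. Then $B=R[gz_1,\ldots,gz_m]$ is a finite $R$-module. Set $T=\omega(B\setminus\{0\})$.

Let $s$ be the least positive element of $S'$. For $x<s$ there is nothing to prove. For $x\geq s$ let $n=\lfloor x/s\rfloor+1\leq2x/s$. Each $\gamma\in S'(x)$ is the value of a polynomial in $z_1,\ldots,z_m$ over $R$. Since $\omega(h_i(z_i)^n)>x$, we can divide by the $h_i^n$ and assume that this polynomial has degree less than $nr$ in each variable. Its product with $g^{mnr}$ is then in $B$. Hence $mnr\,\nu(g)+S'(x)\subseteq T\cap[0,\lambda x]$, where $\lambda=1+2mr\,\nu(g)/s$. The result follows from (\ref{eqMain}).
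\end{proof}

\section{Reduction to the counting of relations}\label{SecRel}
In this section $(\gamma_i)$ is a sparse sequence and $\Sigma=\langle\gamma_i\rangle$. We will place $\Sigma$ inside the value semigroup of a polynomial ring in finitely many variables. Each relation among the earlier $\gamma_j$ will produce one new element of the ring with a prescribed larger value, so we have to count relations.

Let $W$ be the $\Q$-vector space with basis $\mathbf e_1,\mathbf e_2,\ldots$, and let $\deg:W\to\R$ be the linear map with $\deg\mathbf e_i=\gamma_i$. A \textbf{relation} of degree $\delta$ is a pair $(a,b)$ of elements of $W$ with coordinates in $\N$ such that $\deg a=\deg b=\delta$. Let $W_x$ be the span of the $\mathbf e_i$ with $\gamma_i\leq x$. Let $V_y$ be the span of the differences $a-b$, where $(a,b)$ runs over the relations of degree at most $y$. We set
\[
\kappa(x,y)=\dim_\Q(W_x+V_y)/V_y.
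\]
This number does not increase when $y$ grows.

\begin{Lema}\label{LemaKappa}
For every $x>0$ we have $\kappa(x,2x)\leq2\varphi_\Sigma(2x)/\varphi_\Sigma(x)$.
\end{Lema}
\begin{proof}
For $\gamma\in\Sigma(2x)$, let $\pi(\gamma)\in W/V_{2x}$ be the class of any $a$ with coordinates in $\N$ and $\deg a=\gamma$. This class does not depend on $a$. The map $\pi$ is injective, because $\deg$ vanishes on $V_{2x}$. The set $A=\pi(\Sigma(x))$ contains $0$ and spans the image of $W_x$, and $A+A\subseteq\pi(\Sigma(2x))$. The result now follows from Lemma \ref{LemaAdd} \textbf{(iii)}.
\end{proof}

The equations (\ref{eqRec}) below have the shape of the classical recursion for key polynomials (see \cite{Sp} and \cite{Te}). The difference is that we take the $X_i$ to be independent variables and use the equations to define the constants.

\begin{Prop}\label{PropConstr}
Assume that $\kappa(x,4x)$ is bounded independently of $x$. Let $0<\eta<1$ and let $k_0$ be a field. Then there are $N\geq1$, elements $\delta_i\in\Sigma(\eta\gamma_i)$ for $i>N$, a field $k\supseteq k_0$ and a real valuation $\nu$ dominating $R=k[X_1,\ldots,X_N]_{(X_1,\ldots,X_N)}$ such that
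\[
\Sigma\subseteq S^R(\nu)\subseteq\langle\gamma_1,\ldots,\gamma_N,\ \gamma_i-\delta_i\ (i>N)\rangle.
\]
\end{Prop}
\begin{proof}
Fix $i$ and set $x=\eta\gamma_i/4$. Since the sequence is sparse, the number of its terms in $(x,\gamma_i]$ is bounded independently of $i$. Also, $\dim V_{4x}\geq\dim W_x-\kappa(x,4x)$. Hence there is $N\geq1$ such that
\[
\dim V_{\eta\gamma_i}\geq i-N\mbox{ for every }i.
\]
By induction on $i>N$, we can therefore choose relations $(a_i,b_i)$ of degree $\delta_i\leq\eta\gamma_i$ such that the vectors $a_i-b_i$ are linearly independent. Since $\delta_i<\gamma_i$, the vectors $a_i$ and $b_i$ involve only indices smaller than $i$.

Let $\nu$ be the monomial valuation of $k_0(X_1,X_2,\ldots)$ with $\nu(X_i)=\gamma_i$. Thus the value of a nonzero Laurent polynomial is the least value of a monomial occurring in it. For $i>N$ define
\[
c_i=X^{a_i-b_i}-X_iX^{-b_i},
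\]
so that
\begin{equation}\label{eqRec}
X_i=X^{a_i}-c_iX^{b_i}.
\end{equation}
The two terms of $c_i$ have values $0$ and $\gamma_i-\delta_i>0$. Let $F$ be a nonzero polynomial over $k_0$. Since the $a_i-b_i$ are linearly independent, substituting the monomials $X^{a_i-b_i}$ in $F$ gives a nonzero Laurent polynomial, all of whose monomials have value $0$. Substituting the $c_i$ instead only adds terms of positive value. Hence $\nu$ is trivial on the field
\[
k=k_0(c_i\mid i>N).
\]

By (\ref{eqRec}) and induction, every $X_i$ lies in $k[X_1,\ldots,X_N]$, and
\[
k_0(X_1,\ldots,X_n)=k_0(X_1,\ldots,X_N,c_{N+1},\ldots,c_n)\mbox{ for }n>N.
\]
Comparing transcendence degrees, we see that $X_1,\ldots,X_N$ are algebraically independent over $k$. They have positive values, so $\nu$ dominates $R$. Since $R$ contains every $X_i$, we have $\Sigma\subseteq S^R(\nu)$.

Now take a nonzero element of $R$. After multiplying it by an element of value $0$, we may assume that it is a polynomial over $k_0$ in $X_1,\ldots,X_N$ and finitely many $c_i$. Expand it as a Laurent polynomial in the $X_i$. Every monomial that occurs is a product of the monomials
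\[
X_1,\ldots,X_N,\quad X^{a_i-b_i}\quad\mbox{and}\quad X_iX^{-b_i}.
\]
These have values $\gamma_1,\ldots,\gamma_N$, $0$ and $\gamma_i-\delta_i$, respectively. This proves the second inclusion.
\end{proof}

\section{Proof of Theorem \ref{TeoApprox}}\label{SecApprox}
Assume first that \ding{184} holds, and take $\epsilon=1$. Then $\varphi_{S'}(x/2)\leq\varphi_S(x)$ for every $x$. Since $S'$ is doubling by Theorem \ref{TeoNec}, we obtain \ding{185}.

Next assume \ding{185}, and let $K$ be a doubling constant for $S'$. Then
\[
\varphi_S(2x)\leq\varphi_{S'}(2x)\leq K\varphi_{S'}(x)\leq KC\varphi_S(x),
\]
so \ding{183} holds.

Finally, assume that $S$ is doubling and fix $\epsilon>0$. Let $B_2$ be the constant of Lemma \ref{LemaCover}, and choose $0<\eta\leq1/2$ with $24B_2\eta\leq\epsilon$. By Proposition \ref{PropSparse} there is a sparse sequence $(\gamma_i)$ such that $\Sigma=\langle\gamma_i\rangle$ satisfies
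\[
S\subseteq\Sigma\subseteq S[\eta].
\]
By Proposition \ref{PropCond} the semigroup $\Sigma$ is doubling. By Lemma \ref{LemaKappa}, $\kappa(x,4x)\leq\kappa(x,2x)$ is bounded. Hence Proposition \ref{PropConstr} applies, with any field $k_0$. Let $S'=S^R(\nu)\supseteq S$ be the value semigroup which it provides.

We claim that $S'\subseteq S[6\eta]$. It is enough to show that $\gamma_i-\delta_i\in S[6\eta]$ for $i>N$. Since $\gamma_i,\delta_i\in S[\eta]$, there are $w\in S(\eta\gamma_i)$ and $w'\in S(\eta\delta_i)$ with $\gamma_i+w\in S$ and $\delta_i+w'\in S$. Then $w''=w+(\delta_i+w')$ belongs to $S$, and
\[
(\gamma_i-\delta_i)+w''=(\gamma_i+w)+w'\in S.
\]
Moreover, $w''\leq\eta\gamma_i+2\delta_i\leq3\eta\gamma_i\leq6\eta(\gamma_i-\delta_i)$. This proves the claim.

By Proposition \ref{PropCond}, for every $x>0$ there is $u\in S(24B_2\eta x)\subseteq S(\epsilon x)$ with $u+S'(x)\subseteq S$. Thus \ding{184} holds, and $S'$ is realized on a ring of the required form. \qed

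\section{Proof of Theorem \ref{TeoSub}}\label{SecSub}
A subsemigroup of a value semigroup has polynomial growth, by \cite{CDK} or by Theorem \ref{TeoNec}. For the converse, assume that $\varphi_S(x)\leq x^d$ for $x\geq2$. Then $|D(x)|\leq x^{2d}$ for $x\geq2$. The difficulty is that $\varphi_S$ may jump by a large factor between $x$ and $2x$. We will introduce the generators responsible for such a jump a few at a time, at much smaller scales.

\begin{Lema}\label{LemaGood}
Let $\Sigma$ be a semigroup with $\varphi_\Sigma(x)\leq x^d$ for $x\geq2$. For every integer $n\geq1$ there is an integer $j$ with $n\leq j<2n$ and $\varphi_\Sigma(2^{j+1})\leq4^d\varphi_\Sigma(2^j)$.
\end{Lema}
\begin{proof}
Otherwise $\varphi_\Sigma(2^{2n})>4^{dn}=(2^{2n})^d$.
\end{proof}

\begin{Lema}\label{LemaBasis}
There are positive integers $r$ and $h$ with the following property. For every $n\geq1$ there are $e_{n,1},\ldots,e_{n,r}\in D(2^{hn})$ such that every element of $S(2^n)$ has the form $\sum_ic_ie_{n,i}$ with integers $0\leq c_i<2^{hn}$.
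\end{Lema}
\begin{proof}
Take $j$ as in Lemma \ref{LemaGood} for $S$, and apply Theorem \ref{Freiman} to $A=S(2^j)\supseteq S(2^n)$ with $K=4^d$. The resulting sets $T$ and $P$ lie in $D(2^{2n+1})$. Hence $f_i\in D(2^{2n+1})$ and $L_i\leq|P|\leq2^{6dn}$. We set $h=6d+1$ and take for the $e_{n,i}$ the elements of $T$ and the numbers $\pm f_i$, adding zeros if necessary.
\end{proof}

Fix a power of two $n_0\geq8$ with $16rh\leq2^{n_0/4}$. From now on $n$ runs over the powers of two with $n\geq n_0$. Writing $\{\cdot\}$ for the fractional part, we define
\[
\gamma_{n,i,j}=\{2^je_{n,i}\}+2^{\,n/8+\lfloor j/(8h)\rfloor}\mbox{ for }1\leq i\leq r\mbox{ and }0\leq j<hn.
\]
Then $2^{n/8}\leq\gamma_{n,i,j}<2^{n/4}$, and each interval $[2^l,2^{l+1})$ contains at most $8rh$ terms of this family. Together with the nonzero elements of $S(2^{n_0/2})$, these terms form a sparse sequence. Let $\Sigma$ be the semigroup which it generates.

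We first show that $S\subseteq\Sigma$. Take $s\in S$ with $2^{n/2}<s\leq2^n$, and expand the coefficients in Lemma \ref{LemaBasis} in base two. We find that $s$ is congruent modulo $\Z$ to a sum $\sigma$ of terms $\gamma_{n,i,j}$ with distinct indices $(i,j)$. We have
\[
\sigma\leq8rh\sum_{l=n/8}^{n/4-1}(2^l+1)\leq16rh\,2^{n/4}\leq2^{n/2}<s.
\]
Hence $s-\sigma$ is a positive integer and $s\in\Sigma$. The remaining nonzero elements of $S$ are terms of the sequence.

Next we show that $\Sigma$ has polynomial growth. The number $2^je_{n,i}$ lies in $D(2^{2hn-1})$, and it differs from $\gamma_{n,i,j}$ by an integer of absolute value at most $2^{2hn}$. Hence $\gamma_{n,i,j}\in D(2^{3hn})$. It follows that every term $\gamma$ of the sequence lies in $D(\gamma^{24h})$. Adding such terms, we obtain $\Sigma(x)\subseteq D(x^{24h})$. Therefore
\[
\varphi_\Sigma(x)\leq x^{d'}\mbox{ for }x\geq2,\mbox{ where }d'=48hd.
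\]

It remains to bound $\kappa(x,4x)$. For $x<4$ it is at most $\dim W_4$. For $x\geq4$ set $m=\lfloor\frac12\log_2x\rfloor$. By Lemmas \ref{LemaGood} and \ref{LemaKappa}, there is $z$ with $2^m\leq z\leq x/2$ and
\[
\kappa(z,4x)\leq\kappa(z,2z)\leq2\cdot4^{d'}.
\]
If $z<\gamma_{n,i,j}\leq x$, then $4m<n\leq8\log_2x<32m$. This leaves at most three values of $n$.

For such a term and every $l<j$, the numbers $\gamma_{n,i,l}$ and $\gamma_{n,i,l+1}$ are at most $x+1\leq2x$, and
\[
2\gamma_{n,i,l}-\gamma_{n,i,l+1}\in\Z.
\]
Adding a multiple of the term $1$ to the smaller of $2\gamma_{n,i,l}$ and $\gamma_{n,i,l+1}$, we obtain a relation of degree at most $4x$. Thus, modulo $V_{4x}$, the basis vector of $\gamma_{n,i,j}$ lies in the span of the basis vectors of $\gamma_{n,i,0}$ and of $1$. We conclude that
\[
\kappa(x,4x)\leq2\cdot4^{d'}+3r+\varphi_S(2^{n_0/2}).
\]
By Proposition \ref{PropConstr}, $\Sigma$ is contained in a value semigroup, and hence so is $S$. \qed

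\section{Proof of Theorem \ref{TeoGrowth}}\label{SecGrowth}
Let $S=S^R(\nu)$ with $\dim R=d$, and let $s$ be its least positive element. The function $\varphi_S$ satisfies the upper bound in (\ref{eqGrowth}) by Theorem \ref{TeoNec}. For the lower bound, recall that $|A+A'|\geq|A|+|A'|-1$ for finite nonempty sets of real numbers. For $x\geq s$ and $n=\lfloor\lambda\rfloor$ this gives
\[
\varphi_S(\lambda x)\geq n(\varphi_S(x)-1)\geq\lambda\varphi_S(x)/4.
\]
For $1\leq x<s$ we have $\varphi_S(x)=1$ and $\varphi_S(\lambda x)\geq\lambda/s$. Condition (\ref{eqGrowth}) is invariant under $\asymp$, so it is necessary.

Conversely, assume that $\psi$ satisfies (\ref{eqGrowth}), and let $k$ be an algebraically closed field. If $\psi(x)\asymp x$, we take the order valuation of $k[[X_1,\ldots,X_d]]$. This includes the case $d=1$. Otherwise set $\theta_0(x)=(\psi(x)/x)^{1/(d-1)}$ and
\[
\theta(x)=\inf_{y\geq1}\theta_0(y)\max\{1,x/y\}.
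\]
By (\ref{eqGrowth}) we have $\theta\asymp\theta_0$. The function $\theta(x)$ is nondecreasing and $\theta(x)/x$ is nonincreasing, so $\theta$ is continuous. It is unbounded, since $\psi(x)\not\asymp x$. After multiplying by a constant, we may assume that $\theta(1)=1$.

Fix a prime number $q$. Choose $x_0=1<x_1<\ldots$ with $\theta(x_i)=q^i$. Then $x_{i+1}\geq qx_i$. Set $\gamma_0=1$, and for $i\geq1$ let $\gamma_i$ be the least element of $q^{-i}\Z\setminus q^{1-i}\Z$ which is greater than $\max\{q\gamma_{i-1},x_i\}$. Then
\[
1\leq\gamma_i/x_i\leq\gamma_{i-1}/x_{i-1}+2q^{-i},
\]
and so $x_i\leq\gamma_i\leq3x_i$. By Theorem \ref{Plane}, $S_q=\langle\gamma_i\rangle$ is the value semigroup of a valuation $\nu_q$ dominating $k[X,Y_q]_{(X,Y_q)}$, with residue field $k$ and $\nu_q(X)=1$.

For $x\geq1$ let $n=n_q(x)$ be the largest index with $\gamma_n\leq x$. Since $x_n\leq x<3x_{n+1}$, we have $q^n\leq\theta(x)\leq3q^{n+1}$. Moreover, $S_q(x)\subseteq q^{-n}\Z$. The sums $\sum_{i=1}^na_i\gamma_i$ with $0\leq a_i<q$ represent all the classes of $q^{-n}\Z/\Z$, and they are at most $q\gamma_n\leq qx$.

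Now let $q$ run over $d-1$ distinct primes. Set
\[
S=\sum_qS_q\quad\mbox{and}\quad Q(x)=\prod_qq^{n_q(x)},
\]
so that $xQ(x)\asymp\psi(x)$. By the previous paragraph,
\[
\varphi_S(x)\leq1+xQ(x)\quad\mbox{and}\quad\varphi_S\Big(\big(1+\textstyle\sum_qq\big)x\Big)\geq xQ(x).
\]
Together with (\ref{eqGrowth}), this gives $\varphi_S\asymp\psi$.

It remains to realize $S$ in dimension $d$. The valuations $\nu_q$ all restrict to the $X$-adic valuation of $k(X)$. Hence the valued fields $k(X,Y_q)$ embed over $k(X)$ in a common real valued field $(\Omega,\nu)$. Let $B\subseteq\Omega$ be the $k$-algebra generated by $X$ and the $Y_q$, and let $R$ be its localization at the center of $\nu$. Then $\dim R\leq d$ and $S\subseteq S^R(\nu)$.

For each $q$ and each $\beta\in S_q$ which is least in its class modulo $\Z$, choose $f_{q,\beta}\in k[X,Y_q]$ of value $\beta$. The elements $X^af_{q,\beta}$ with $a\in\N$ take each value of $S_q$ exactly once. Fix $x>0$. Since $\nu_q$ has residue field $k$, every element of $k[X,Y_q]$ is a $k$-linear combination of these elements plus an element of value greater than $x$. Hence every element of $B$ is a $k$-linear combination of products $X^a\prod_qf_{q,\beta_q}$ plus an element of value greater than $x$. These products have pairwise distinct values in $S$, because the primes $q$ are distinct. As $x$ is arbitrary, we obtain $S^R(\nu)=S$.

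If $\dim R<d$, we replace $R$ by $R[Z]_{(\MI_R,Z)}$ and $\nu$ by its monomial extension with $\nu(Z)=1$. This raises the dimension by one and leaves $S$ unchanged. After finitely many such steps the dimension is $d$. \qed

\begin{thebibliography}{99}
\bibitem{Ab} S. Abhyankar, \textit{On the valuations centered in a local domain}, Amer. J. Math. \textbf{78} (1956), 321--348.

\bibitem{CDK} S. D. Cutkosky, K. Dalili and O. Kashcheyeva, \textit{Growth of rank 1 valuation semigroups}, Comm. Algebra \textbf{38} (2010), 2768--2789.

\bibitem{CN} S. D. Cutkosky and J. Novacoski, \textit{Essentially finite generation of valuation rings in terms of classical invariants}, Math. Nachr. \textbf{294} (2021), 15--37.

\bibitem{CT1} S. D. Cutkosky and B. Teissier, \textit{Semigroups of valuations on local rings}, Michigan Math. J. \textbf{57} (2008), 173--193.

\bibitem{CT2} S. D. Cutkosky and B. Teissier, \textit{Semigroups of valuations on local rings, II}, Amer. J. Math. \textbf{132} (2010), 1223--1247.

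\bibitem{CV} S. D. Cutkosky and P. A. Vinh, \textit{Valuation semigroups of two-dimensional local rings}, Proc. London Math. Soc. \textbf{108} (2014), 350--384.

\bibitem{Ka} O. Kashcheyeva, \textit{Constructing examples of semigroups of valuations}, J. Pure Appl. Algebra \textbf{220} (2016), 3826--3860.

\bibitem{Ku} F.-V. Kuhlmann, \textit{Value groups, residue fields and bad places of rational function fields}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4559--4600.

\bibitem{Le} C. Lech, \textit{Note on multiplicities of ideals}, Ark. Mat. \textbf{4} (1960), 63--86.

\bibitem{MS} S. Mac Lane and O. F. G. Schilling, \textit{Zero-dimensional branches of rank one on algebraic varieties}, Ann. of Math. \textbf{40} (1939), 507--520.

\bibitem{Ru} I. Z. Ruzsa, \textit{Generalized arithmetical progressions and sumsets}, Acta Math. Hungar. \textbf{65} (1994), 379--388.

\bibitem{Sp} M. Spivakovsky, \textit{Valuations in function fields of surfaces}, Amer. J. Math. \textbf{112} (1990), 107--156.

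\bibitem{TV} T. Tao and V. Vu, \textit{Additive Combinatorics}, Cambridge University Press, 2006.

\bibitem{Te} B. Teissier, \textit{Valuations, deformations, and toric geometry}, in: Valuation Theory and its Applications II, Fields Inst. Commun. \textbf{33}, Amer. Math. Soc., 2003, 361--459.

\bibitem{ZS} O. Zariski and P. Samuel, \textit{Commutative Algebra}, Vol. II, Van Nostrand, 1960.
\end{thebibliography}

\end{document}
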